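\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\ }
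\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1.}\ }

\begin{document}

\title[LDP for the Wick-ordered NLW by stationarity]
{Large Deviations for the Wick-Ordered Cubic Wave Equation: A Short Proof by Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heydecker's low-temperature large deviation principle
for trajectories of the Wick-ordered cubic wave equation on $\T^2$ with Gibbs
initial data. Invariance of the Gibbs measure lets us replace the Wick cube,
along the whole trajectory, by the ordinary cube of finitely many Fourier modes.
The theorem then follows from Gronwall's inequality and Schilder's theorem.
As a corollary of the lower bound, we recover the existence of initial laws with
the same static rate function and mass-shifted trajectory rate functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

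\section{Introduction \& Statement of Results}

The $\Phi^4_2$ field, paired with a white-noise velocity, describes a nonlinear
wave on the two-dimensional torus in thermal equilibrium. The underlying
classical system is
\begin{equation}\label{eq:nlw}
 \cL u+u^3=0,\qquad \cL:=\partial_t^2+1-\Delta .
\end{equation}
We write $\bu=(u,\partial_tu)$ for the phase-space path of a real-valued wave
$u$, and $\cH^r=H^r(\T^2)\times H^{r-1}(\T^2)$. The conserved energy of
\eqref{eq:nlw} is
\begin{equation}\label{eq:energy}
 \cE=I+V,\qquad I(f,g)=\frac12\norm{f}_{H^1}^2+\frac12\norm{g}_{L^2}^2,
 \qquad V(f,g)=\frac14\int_{\T^2}f^4\,dx,
\end{equation}
with $\cE=I=\infty$ off $\cH^1$. At temperature $\eps>0$, the quadratic part $I$
defines a Gaussian measure $\gamma^\eps$, whose samples belong to $\cH^s$ only
for $s<0$. Powers of the field must therefore be Wick ordered. This leads to the
Gibbs measure
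\begin{equation}\label{eq:gibbs}
 d\mu^\eps=Z_\eps^{-1}e^{-V^\eps/\eps}\,d\gamma^\eps,\qquad
 V^\eps(f,g)=\frac14\int_{\T^2}\wick{f^4}_\eps\,dx,
\end{equation}
and to the renormalised nonlinear wave equation (NLW)
\begin{equation}\label{eq:wick-nlw}
 \cL u+\wick{u^3}_\eps=0,\qquad \bu(0)=X.
\end{equation}
Oh and Thomann \cite{OhThomann} constructed a global flow for
\eqref{eq:wick-nlw} which is defined $\mu^\eps$-almost everywhere and preserves
$\mu^\eps$. We call its trajectory $U^\eps=(u^\eps,\partial_tu^\eps)$ the
canonical solution.

Fix $s<0$ and $T>0$, and put $\cX^s_T=C([-T,T];\cH^s)$. For $h\in\cH^1$, let
$\Phi_T(h)\in\cX_T^s$ be the finite-energy solution of \eqref{eq:nlw} starting
from $h$, and set
\begin{equation}\label{eq:rate}
 J(\bu)=\begin{cases}
 \cE(h),&\bu=\Phi_T(h)\text{ for some }h\in\cH^1,\\
 +\infty,&\text{otherwise.}
 \end{cases}
\end{equation}
Our aim is a short proof of the following large deviation principle (LDP), which
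is due to Heydecker \cite[Theorem~1.1]{Heydecker}.

\begin{theorem}[Trajectory LDP in Equilibrium]\label{thm:main}
For every $s<0$ and $T>0$, the function $J$ has compact sublevel sets in
$\cX_T^s$, and
\begin{align}
 \limsup_{\eps\to0}\eps\log\mu^\eps(U^\eps\in\cA)&\le-\inf_{\cA}J
 &&\text{for all closed }\cA\subset\cX^s_T,\label{eq:ub}\\
 \liminf_{\eps\to0}\eps\log\mu^\eps(U^\eps\in\cU)&\ge-\inf_{\cU}J
 &&\text{for all open }\cU\subset\cX^s_T.\label{eq:lb}
\end{align}
\end{theorem}

The difficulty is that $U^\eps$ does not depend continuously on $X\in\cH^s$. The
proof in \cite{Heydecker} restores continuity by adjoining to $X$ the Wick powers
of the linear wave. We use instead the fact that the \emph{nonlinear} wave has a
known law at every time. With $P_N$ the projection onto frequencies $|n|\le N$,
write \eqref{eq:wick-nlw} as
\begin{equation}\label{eq:idea}
 \cL u^\eps+(P_Nu^\eps)^3=r^\eps_N,\qquad
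 r_N^\eps:=(P_Nu^\eps)^3-\wick{(u^\eps)^3}_\eps .
\end{equation}
The error $r_N^\eps(t)$ is a function of $U^\eps(t)$ alone, and
$U^\eps(t)\sim\mu^\eps$. A moment bound at a single time therefore shows that,
for large $N$, the error is negligible on the large deviation scale. What remains
of \eqref{eq:idea} is an equation with a locally Lipschitz nonlinearity, to which
Gronwall's inequality applies.

Heydecker also showed that the LDP of the initial data does not determine that of
the trajectories \cite[Theorem~1.2]{Heydecker}. This turns out to follow from
\eqref{eq:lb} with no further stochastic estimate. For $m\ge0$, define $J_m$ by
\eqref{eq:rate}, with the same $\cE$ but with $\Phi_T$ replaced by the solution
map $\Phi^m_T$ of
\begin{equation}\label{eq:shifted}
 \cL u+mu+u^3=0.
\end{equation}

\begin{theorem}[Mass-Shifted Rate Functions]\label{thm:shift}
For every $m>0$, there are probability measures
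$\overline\mu^{\eps,m}\ll\gamma^\eps$ with the following properties for all $s<0$
and $T>0$. They satisfy an LDP on $\cH^s$ with speed $\eps^{-1}$ and good rate
function $\cE$. The canonical solutions of \eqref{eq:wick-nlw} with
$X\sim\overline\mu^{\eps,m}$ satisfy an LDP on $\cX^s_T$ with the same speed and
good rate function $J_m\ne J$.
\end{theorem}

\subsection{Literature Review and Discussion}\leavevmode

\topic{The Proof by Enhanced Data}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{Heydecker}, which follows Hairer--Weber \cite{HairerWeber}. It places the
Wick powers of the linear wave in $L^p_tW^{-\kappa,p}_x$, applies the LDP for
Banach-valued Wiener chaos, and passes to $\mu^\eps$ by the theorems of Varadhan
and Bryc. It then shows, by iterating the local fixed-point theory for a wave
equation with distributional coefficients, that the solution map has an open
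domain on which it is continuous. A variant by mollification, sketched in
\cite[Section~1.1]{Heydecker}, rests on the same continuity result.

None of these steps occurs below. From the singular theory we take only the
construction of $\mu^\eps$ and of its measure-preserving flow, which are the
objects in the statement. These are qualitative facts at one fixed temperature.
The only LDP that we quote is the Gaussian one; in particular, the static LDP for
$\mu^\eps$ is a consequence of the proof rather than an input.

\topic{Stationarity and Replacement Estimates}
Bounding the time integral of a nonlinearity through an invariant measure is a
standard step in the construction of weak solutions; see Albeverio--Cruzeiro
\cite{AC}, Da Prato--Debussche \cite{DPD} and Burq--Thomann--Tzvetkov \cite{BTT}.
We apply it to moments of order $\eps^{-1}$. The resulting estimate plays the
part of the superexponential replacement lemma of Kipnis--Olla--Varadhan
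\cite{KOV}. Its fixed-time ingredient, the approximation of a Wiener chaos by the
top-degree part of a polynomial in finitely many variables, also underlies
\cite[Section~3]{HairerWeber}. Deducing an LDP from continuity up to
exponentially unlikely events is Azencott's method \cite{Azencott}; compare
\cite[Sections~4.2--4.3]{DZ}.

\topic{Oscillations and Mass Shifts}
The idea that high-frequency waves of amplitude one shift the mass in the rate
function is taken from \cite{Heydecker}. A related deterministic effect, in which
weak limits of solutions acquire a linear term, was found by Molinet
\cite{Molinet} for the periodic cubic Schr\"odinger equation. We use a single
deterministic plane wave, and obtain the measures in Theorem~\ref{thm:shift} by
conditioning $\mu^\eps$. They differ from the explicit Gaussian perturbations of
\cite[Theorems~5.1 and~6.1]{Heydecker}, which are not stationary and which we do
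not treat.

\section{Preliminaries}

\subsection{Preliminaries on NLW}
The torus $\T^2=(\R/2\pi\Z)^2$ carries normalised Lebesgue measure, and
$\norm f_{H^r}^2=\sum_n\langle n\rangle^{2r}|\hat f(n)|^2$ with
$\langle n\rangle^2=1+|n|^2$. We give $\cH^r$ the Hilbert product norm and
abbreviate $L^1([-T,T];H^{-1/2})$ to $L^1H^{-1/2}$. The phase-space flow $S(t)$
of $\cL u=0$ is an isometry of every $\cH^r$ and commutes with $P_N$. An equation
$\cL u=F$ is always understood in the Duhamel form
\begin{equation}\label{eq:duhamel}
 \bu(t)=S(t)\bu(0)+\int_0^tS(t-t')\big(0,F(t')\big)\,dt'.
\end{equation}
Since $H^1\subset L^6$, Picard iteration and conservation of
$\cE(\bu)+\frac m2\norm u_{L^2}^2$ give, for each $m\ge 0$ and each datum in
$\cH^1$, a unique solution of \eqref{eq:shifted} in $C(\R;\cH^1)$. This defines
$\Phi^m_T$ and $\Phi_T=\Phi^0_T$.

The measure $\gamma^\eps$ is the law of
\[
 \sqrt\eps\,\Big(\sum_{n\in\Z^2}\langle n\rangle^{-1}\xi_{0,n}e^{in\cdot x},\
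 \sum_{n\in\Z^2}\xi_{1,n}e^{in\cdot x}\Big),
\]
where the $\xi_{j,n}$ are standard complex Gaussians, independent apart from the
constraint $\xi_{j,-n}=\overline{\xi_{j,n}}$. It is preserved by $S(t)$. We write
$X=(f,g)$ for a generic point of $\cH^s$, and regard all random variables,
including $U^\eps$, as functions of $X$. Let
$\sigma_N=\sum_{|n|\le N}\langle n\rangle^{-2}$, and recall the Hermite
polynomials
\[
 H_2(y;\sigma)=y^2-\sigma,\qquad H_3(y;\sigma)=y^3-3\sigma y,\qquad
 H_4(y;\sigma)=y^4-6\sigma y^2+3\sigma^2.
\]
The next statement gives the meaning of \eqref{eq:gibbs} and
\eqref{eq:wick-nlw}. It is contained in \cite[Proposition~1.1 and Theorem~1.5]{OhThomann}
and \cite[Section~1.3]{OOT}. These papers normalise the temperature to one; as
noted in \cite[Section~1.2]{OhThomann}, the construction holds at any fixed
temperature.

\begin{proposition}[The Gibbs Measure and its Flow]\label{prop:setup}
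Fix $\eps>0$.
\begin{enumerate}
\item[(i)] For $k=2,3,4$, the sequence $H_k(P_Nf;\eps\sigma_N)$ converges in
$L^2(\gamma^\eps;H^{-1/2})$. We denote a Borel version of the limit by
$W^\eps_k(f)$. The potential $V^\eps=\frac14\int_{\T^2}W^\eps_4\,dx$ satisfies
$e^{-V^\eps/\eps}\in L^2(\gamma^\eps)$.
\item[(ii)] For $\mu^\eps$-almost every $X$, the canonical solution is
$u^\eps=z+v$, where $\bz(t)=S(t)X$, $\bv\in C(\R;\cH^{3/4})$ and $\bv(0)=0$. It
solves \eqref{eq:wick-nlw} with
\begin{equation}\label{eq:wick-def}
 \wick{(u^\eps)^3}_\eps=W^\eps_3(z)+3W^\eps_2(z)v+3zv^2+v^3.
\end{equation}
Under $\mu^\eps$, the law of $U^\eps(t)$ is $\mu^\eps$ for every $t$.
\end{enumerate}
\end{proposition}

By homogeneity of the Hermite polynomials,
\begin{equation}\label{eq:scaling}
 W_k^\eps(\sqrt\eps f)=\eps^{k/2}W^1_k(f)\qquad\gamma^1\text{-almost surely}.
\end{equation}

\subsection{Preliminaries on LDP}
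We use two textbook facts about Gaussian measures. The first is \emph{Schilder's
theorem} \cite[Theorem~3.4.12]{DS}: the measures $\gamma^\eps$ satisfy an LDP on
$\cH^s$ with speed $\eps^{-1}$ and good rate function $I$. The second is
\emph{hypercontractivity} \cite[Theorem~I.22]{Simon}: if $F$ is a polynomial of
degree at most $k$ in jointly Gaussian variables, or an $L^2$ limit of such
polynomials, then
\begin{equation}\label{eq:hyper}
 \norm F_{L^p}\le p^{k/2}\norm F_{L^2},\qquad p\ge2.
\end{equation}
This extends to $F$ with values in a separable Hilbert space, by expanding in an
orthonormal basis and using the triangle inequality in $L^{p/2}$.

We pass from $\gamma^\eps$ to $\mu^\eps$ by the scaling argument used in
\cite[Section~2.2]{Heydecker}. By \eqref{eq:scaling}, the law of $V^\eps/\eps$
under $\gamma^\eps$ is that of $\eps V^1$ under $\gamma^1$. Since
$e^{-\lambda V^1}\le1+e^{-2V^1}$ for $0\le\lambda\le2$, dominated convergence
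shows that $Z_\eps$ and $\norm{e^{-V^\eps/\eps}}_{L^2(\gamma^\eps)}$ both tend to
$1$. By Cauchy--Schwarz, for all small $\eps$ and all measurable $Y\ge0$,
\begin{equation}\label{eq:transfer}
 \int Y\,d\mu^\eps\le2\norm Y_{L^2(\gamma^\eps)}.
\end{equation}

\section{Replacement and Stability}\label{sec:replacement}

We first check that the nonlinearity \eqref{eq:wick-def} depends only on the
current position of the wave.

\begin{lemma}\label{lem:identify}
For each $\eps>0$, $\mu^\eps$-almost surely,
$\wick{(u^\eps)^3}_\eps(t)=W_3^\eps(u^\eps(t))$ for almost every $t$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may fix $t$, which we drop from the notation. We have
\[
 H_3(P_Nu^\eps;\eps\sigma_N)=H_3(P_Nz;\eps\sigma_N)
 +3H_2(P_Nz;\eps\sigma_N)P_Nv+3P_Nz\,(P_Nv)^2+(P_Nv)^3.
\]
The laws of $U^\eps(t)$ and $\bz(t)$ are both absolutely continuous with respect
to $\gamma^\eps$. Hence, almost surely along a subsequence, the three Hermite
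polynomials converge in $H^{-1/2}$ to $W_3^\eps(u^\eps)$, $W_3^\eps(z)$ and
$W_2^\eps(z)$. Also $P_Nz\to z$ in $H^{-1/2}$ and $P_Nv\to v$ in $H^{3/4}$. In
two dimensions, multiplication is continuous from $H^{3/4}\times H^{3/4}$ to
$H^{1/2}$, and $H^{3/4}\subset L^3$. Thus $(P_Nv)^2\to v^2$ in $H^{1/2}$ and
$(P_Nv)^3\to v^3$ in $L^1$. By the duality of $H^{1/2}$ and $H^{-1/2}$, the
right-hand side converges to \eqref{eq:wick-def} as a distribution.
\end{proof}

The following is the only stochastic estimate that we need. Recall the error
$r^\eps_N$ from \eqref{eq:idea}.

\begin{proposition}[Replacement of Wick Powers]\label{prop:replace}
Let $\eta,M>0$. For every sufficiently large $N$, and all $\eps$ small enough
depending on $N$,
\begin{equation}\label{eq:replace}
 \gamma^\eps\big(|V^\eps(X)-V(P_NX)|>\eta\big)\le e^{-M/\eps},\qquad
 \mu^\eps\big(\norm{r^\eps_N}_{L^1H^{-1/2}}>\eta\big)\le e^{-M/\eps}.
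\end{equation}
\end{proposition}

\begin{proof}
By Markov's inequality, a random variable whose $L^{1/\eps}$ norm is at most
$\eta e^{-M}$ exceeds $\eta$ with probability at most $e^{-M/\eps}$. It is
therefore enough to show that the $L^{1/\eps}$ norms of the two variables in
\eqref{eq:replace}, under their respective measures, vanish when we let
$\eps\to0$ and then $N\to\infty$.

\step{1. Fixed Time}
For $k=3,4$, let $D^\eps_{k,N}(f)=W_k^\eps(f)-(P_Nf)^k$. Split
$D^1_{k,N}=F_N+G_N$, where
\[
 F_N=W^1_k(f)-H_k(P_Nf;\sigma_N),\qquad G_N=H_k(P_Nf;\sigma_N)-(P_Nf)^k.
\]
Here $F_N$ has degree $k$ and tends to zero in $L^2(\gamma^1;H^{-1/2})$, while
$G_N$ has degree $k-2$. By \eqref{eq:scaling} and \eqref{eq:hyper} with
$p=2/\eps$,
\begin{equation}\label{eq:moment}
\begin{split}
 \norm{D^\eps_{k,N}}_{L^{2/\eps}(\gamma^\eps;H^{-1/2})}
 &=\eps^{k/2}\norm{F_N+G_N}_{L^{2/\eps}(\gamma^1;H^{-1/2})}\\
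 &\le4\norm{F_N}_{L^2(\gamma^1;H^{-1/2})}+2\eps\norm{G_N}_{L^2(\gamma^1;H^{-1/2})}.
\end{split}
\end{equation}
This vanishes in the iterated limit. Since
$|V^\eps(X)-V(P_NX)|\le\norm{D^\eps_{4,N}(f)}_{H^{-1/2}}$, the first claim follows.

\step{2. Stationarity}
By Lemma~\ref{lem:identify}, $r^\eps_N(t)=-D^\eps_{3,N}(u^\eps(t))$. Minkowski's
inequality, the invariance of $\mu^\eps$ and \eqref{eq:transfer} give
\[
 \Big\|\int_{-T}^T\norm{r^\eps_N(t)}_{H^{-1/2}}\,dt\Big\|_{L^{1/\eps}(\mu^\eps)}
 \le2T\norm{D^\eps_{3,N}}_{L^{1/\eps}(\mu^\eps;H^{-1/2})}
 \le2^{1+\eps}T\norm{D^\eps_{3,N}}_{L^{2/\eps}(\gamma^\eps;H^{-1/2})},
\]
and \eqref{eq:moment} applies again.
\end{proof}

We turn to the deterministic estimate. For $N\in\N$, put
\[
 |X|_N=\norm{P_NX}_{\cH^{1/2}}+\norm{(1-P_N)X}_{\cH^s}.
\]
This is an equivalent norm on $\cH^s$. We also allow $N=\infty$, with $P_\infty$
the identity, so that $|\cdot|_\infty$ is the norm of $\cH^{1/2}$. For all
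$N\le\infty$,
\begin{equation}\label{eq:norm}
 \norm X_{\cH^s}\le|X|_N,\qquad |S(t)X|_N=|X|_N,\qquad
 |(0,F)|_N\le2\norm F_{H^{-1/2}}.
\end{equation}
H\"older's inequality and the embeddings $H^{1/2}\subset L^4$ and
$L^{4/3}\subset H^{-1/2}$ give
\begin{equation}\label{eq:cubic}
 \norm{a^3-b^3}_{H^{-1/2}}\le C_R\norm{a-b}_{H^{1/2}}
 \qquad\text{if }\norm b_{L^4}\le R\text{ and }\norm{a-b}_{H^{1/2}}\le1.
\end{equation}

\begin{lemma}[Stability, Uniformly in the Cutoff]\label{lem:stability}
For every $R>0$ there is $K=K(R,T)\ge1$ such that the following holds for all
$N\le\infty$. Let $\bu_1,\bu_2$ be $|\cdot|_N$-continuous paths on $[-T,T]$ with
\[
 \cL u_i+(P_Nu_i)^3=r_i\in L^1H^{-1/2},\qquad
 \sup_{|t|\le T}\norm{P_Nu_2(t)}_{L^4}\le R.
\]
If $\theta:=|\bu_1(0)-\bu_2(0)|_N+\norm{r_1-r_2}_{L^1H^{-1/2}}<1/K$, then
$\norm{\bu_1-\bu_2}_{\cX^s_T}\le K\theta$.
\end{lemma}

\begin{proof}
Set $K=2e^{2C_RT}$ and $d(t)=|\bu_1(t)-\bu_2(t)|_N$, so that $d(0)<1$ and
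$\norm{P_Nu_1(t)-P_Nu_2(t)}_{H^{1/2}}\le d(t)$. On any interval containing $0$ on
which $d\le1$, \eqref{eq:duhamel}, \eqref{eq:norm} and \eqref{eq:cubic} give
\[
 d(t)\le2\theta+2C_R\Big|\int_0^td(t')\,dt'\Big|.
\]
Gronwall's inequality yields $d\le K\theta<1$ there. By continuity $d$ never
reaches $1$, so this bound holds on all of $[-T,T]$.
\end{proof}

Together, the two estimates show that $V^\eps$ and $U^\eps$ behave like
continuous functions near each point of finite energy.

\begin{proposition}[Continuity up to Unlikely Events]\label{prop:local}
Let $h\in\cH^1$ and $\delta,M>0$. For every sufficiently small open ball
$B\subset\cH^s$ centred at $h$, and all small $\eps$,
\begin{align}
 \gamma^\eps\big(X\in B,\ |V^\eps-V(h)|>\delta\big)&\le e^{-M/\eps},
 \label{eq:local-V}\\
 \mu^\eps\big(X\in B,\ \norm{U^\eps-\Phi_T(h)}_{\cX^s_T}>\delta\big)&\le e^{-M/\eps}.
 \label{eq:local-U}
\end{align}
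\end{proposition}

\begin{proof}
Let $\bw=\Phi_T(h)$. Since $w$ is bounded in $H^1$, we may choose $R$ with
$\norm{P_Nw(t)}_{L^4}\le R$ for all $N$ and $t$, and $P_Nw\to w$ in $H^{1/2}$
uniformly in $t$. Let $K$ be given by Lemma~\ref{lem:stability}, and put
$\eta=\min(\delta,1)/(4K)$. Using \eqref{eq:cubic}, fix a finite $N$ so large that
\eqref{eq:replace} holds for small $\eps$ and
\[
 \norm{(P_Nw)^3-w^3}_{L^1H^{-1/2}}\le\eta,\qquad |V(P_Nh)-V(h)|\le\eta.
\]
As $N$ is now fixed, all $X$ in a small enough ball $B$ satisfy
\[
 |X-h|_N\le\eta,\qquad|V(P_NX)-V(P_Nh)|\le\eta.
\]
Let $X\in B$. Outside the first event in \eqref{eq:replace}, we have
$|V^\eps-V(h)|\le3\eta<\delta$. Outside the second, apply
Lemma~\ref{lem:stability} with $u_1=u^\eps$, $r_1=r_N^\eps$, $u_2=w$ and
$r_2=(P_Nw)^3-w^3$. Then $\theta\le3\eta<1/K$, so
$\norm{U^\eps-\bw}_{\cX^s_T}\le3K\eta<\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

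\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the three assertions in turn, recalling that $Z_\eps\to1$.

\step{1. Compact Sublevel Sets}
The set $\{\cE\le M\}$ is bounded in $\cH^1$ and closed in $\cH^{1/2}$, and hence
compact in $\cH^{1/2}$. Solutions starting in it satisfy
$\norm{u(t)}_{L^4}^4\le4M$. By Lemma~\ref{lem:stability} with $N=\infty$ and
$r_1=r_2=0$, the map $\Phi_T$ is continuous from this compact set to $\cX^s_T$.
Its image $\{J\le M\}$ is therefore compact.

\step{2. Lower Bound}
Let $\cU$ be open, and let $h\in\cH^1$ satisfy $\Phi_T(h)\in\cU$. Take $\delta>0$
so small that $\cU$ contains the closed $\delta$-ball about $\Phi_T(h)$, and take
$M>\cE(h)+\delta$. With $B$ as in Proposition~\ref{prop:local}, we use
\eqref{eq:local-U} and then \eqref{eq:local-V} to get
\[
 \mu^\eps(U^\eps\in\cU)\ge\mu^\eps(B)-e^{-M/\eps}
 \ge Z_\eps^{-1}e^{-(V(h)+\delta)/\eps}\big(\gamma^\eps(B)-e^{-M/\eps}\big)-e^{-M/\eps}.
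\]
Schilder's theorem gives $\liminf\eps\log\gamma^\eps(B)\ge-I(h)$. By the choice
of $M$ both subtracted terms are negligible, so
$\liminf\eps\log\mu^\eps(U^\eps\in\cU)\ge-\cE(h)-\delta$. Letting $\delta\to0$
and optimising over $h$ proves \eqref{eq:lb}.

\step{3. Upper Bound}
Let $\cA$ be closed. We may assume that $\inf_\cA J>0$, and fix
$0<M<\inf_\cA J$. We claim that every $h\in\cH^1$ is the centre of an open ball
$B_h\subset\cH^s$ such that
\begin{equation}\label{eq:claim}
 \limsup_{\eps\to0}\eps\log\mu^\eps(X\in B_h,\ U^\eps\in\cA)\le-M.
\end{equation}
If $\Phi_T(h)\notin\cA$, this follows from \eqref{eq:local-U} with
$\delta<\operatorname{dist}(\Phi_T(h),\cA)$. Otherwise $\cE(h)>M$, and we set
$\delta=(\cE(h)-M)/2$. Since $I$ is lower semicontinuous, we may choose $B_h$ so
small that $I\ge I(h)-\delta$ on $\overline{B_h}$, and that \eqref{eq:local-V}
holds with $2M$ in place of $M$. Applying \eqref{eq:transfer} to the event in
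\eqref{eq:local-V}, we obtain
\[
 \mu^\eps(B_h)\le Z_\eps^{-1}e^{-(V(h)-\delta)/\eps}\gamma^\eps(\overline{B_h})
 +2e^{-M/\eps}.
\]
As $V(h)+I(h)-2\delta=M$, Schilder's theorem gives \eqref{eq:claim}.

Finitely many of the balls $B_h$ cover the compact set $\{I\le2M\}$. The
complement $F$ of their union is closed, and $I>2M$ on $F$. By
\eqref{eq:transfer} we have $\mu^\eps(F)\le2\gamma^\eps(F)^{1/2}$, so
$\limsup\eps\log\mu^\eps(F)\le-M$. Together with \eqref{eq:claim} for these
finitely many balls, this yields
$\limsup\eps\log\mu^\eps(U^\eps\in\cA)\le-M$. Letting $M\uparrow\inf_\cA J$
proves \eqref{eq:ub}.
\end{proof}

Contracting through the continuous map $\bu\mapsto\bu(0)$ gives the static LDP
for $\mu^\eps$, with rate $\cE$.

\section{Proof of Theorem~\ref{thm:shift}}\label{sec:shift}

Fix $m>0$. We first show that solutions of the mass-shifted equation are limits
of solutions of \eqref{eq:nlw}. By \eqref{eq:lb}, $U^\eps$ then comes close to
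them with positive probability, and we can condition it to do so.

\begin{lemma}[Mass Shift by a Plane Wave]\label{lem:closure}
For every $h\in\cH^1$, $s<0$ and $T>0$, the path $\Phi^m_T(h)$ lies in the
closure of $\Phi_T(\cH^1)$ in $\cX^s_T$.
\end{lemma}

\begin{proof}
Let $\bw=\Phi_T^m(h)$, and for $n\in\N$ put
\[
 q_n=a\cos\phi_n,\qquad\phi_n=nx_1-t\sqrt{1+n^2},\qquad a=\sqrt{2m/3}.
\]
Then $\cL q_n=0$ and $\norm{\bq_n}_{\cX^s_T}=O(n^s)\to0$. Since
$3q_n^2=m+m\cos2\phi_n$, we have $\cL(w+q_n)+(w+q_n)^3=\rho_n$, where
\[
 \rho_n=3aw^2\cos\phi_n+mw\cos2\phi_n+\tfrac14a^3(3\cos\phi_n+\cos3\phi_n).
\]
The functions $\rho_n(t)$ are bounded in $L^2$, uniformly in $n$ and $t$. For each
$t$ they tend weakly to zero by the Riemann--Lebesgue lemma, and hence strongly
in $H^{-1/2}$. By dominated convergence, $\rho_n\to0$ in $L^1H^{-1/2}$. As $w+q_n$
is uniformly bounded in $L^4$, Lemma~\ref{lem:stability} with $N=\infty$ gives
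\[
 \norm{\Phi_T(h+\bq_n(0))-\bw-\bq_n}_{\cX^s_T}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Adding $mu$ to the nonlinearity only changes the constant in \eqref{eq:cubic},
and the conserved energy of $\Phi^m_T(h)$ is at most $(1+m)\cE(h)$. Step~1 of
Section~\ref{sec:main} therefore applies to $\Phi_T^m$. It shows that $J_m$ has
compact sublevel sets and that $\Phi_T^m:\cH^1\to\cX^s_T$ is continuous. A path
which solves \eqref{eq:shifted} for two different masses is zero, so the
functions $J_m$, $m\ge0$, are distinct.

\step{1. Construction}
Let $(h_j)_{j\ge1}$ be dense in $\cH^1$, with $h_1=0$. For $j\le k$, put
\[
 A^\eps_{j,k}=\big\{X:\norm{U^\eps-\Phi^m_k(h_j)}_{\cX_k^{-1/k}}<1/k\big\}.
\]
By Lemma~\ref{lem:closure}, the open ball in this definition contains a path with
$J<\infty$. Hence \eqref{eq:lb} provides a strictly decreasing sequence
$0<\eps_k\le1/k$ such that $\mu^\eps(A^\eps_{j,k})>0$ whenever $j\le k$ and
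$\eps\le\eps_k$. For $\eps\in(\eps_{k+1},\eps_k]$, define
\[
 \overline\mu^{\eps,m}=\frac1{c_\eps}\sum_{j=1}^ke^{-\cE(h_j)/\eps}\,
 \mu^\eps(\,\cdot\mid A^\eps_{j,k}),\qquad
 c_\eps=\sum_{j=1}^ke^{-\cE(h_j)/\eps},
\]
and for $\eps>\eps_1$ let $\overline\mu^{\eps,m}=\mu^\eps$. Then
$\overline\mu^{\eps,m}\ll\mu^\eps\ll\gamma^\eps$ and
$1\le c_\eps\le k\le\eps^{-1}$. Moreover $k\to\infty$ as $\eps\to0$, so for given
$s$ and $T$ the norm of $\cX_k^{-1/k}$ eventually dominates that of $\cX^s_T$.

\step{2. Large Deviations}
Let $\cU\subset\cX^s_T$ be open. If $\Phi^m_T(h_j)\in\cU$, then
$A^\eps_{j,k}\subset\{U^\eps\in\cU\}$ for small $\eps$, and so
\[
 \overline\mu^{\eps,m}(U^\eps\in\cU)\ge\eps\,e^{-\cE(h_j)/\eps}.
\]
Since $\cE$ and $\Phi_T^m$ are continuous on $\cH^1$, the infimum of $\cE(h_j)$
over such $j$ is $\inf_\cU J_m$. This proves the lower bound.

Let $\cA\subset\cX^s_T$ be closed, and let $M<\inf_\cA J_m$. The compact set
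$\{J_m\le M\}$ lies at positive distance from $\cA$. For small $\eps$, the event
$\{U^\eps\in\cA\}$ is therefore disjoint from every $A^\eps_{j,k}$ with
$\cE(h_j)\le M$, and so
\[
 \overline\mu^{\eps,m}(U^\eps\in\cA)\le\eps^{-1}e^{-M/\eps}.
\]
This proves the upper bound. Finally, contracting through $\bu\mapsto\bu(0)$
shows that the measures $\overline\mu^{\eps,m}$ satisfy an LDP on $\cH^s$ with
good rate function $h\mapsto\inf\{J_m(\bu):\bu(0)=h\}=\cE(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
S.~Albeverio and A.~B. Cruzeiro.
Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two
dimensional fluids.
\emph{Comm. Math. Phys.} 129 (1990), 431--444.

\bibitem{Azencott}
R.~Azencott.
Grandes d\'eviations et applications.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour VIII--1978},
Lecture Notes in Math. 774, Springer, 1980.

\bibitem{BTT}
N.~Burq, L.~Thomann and N.~Tzvetkov.
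Remarks on the Gibbs measures for nonlinear dispersive equations.
\emph{Ann. Fac. Sci. Toulouse Math.} 27 (2018), 527--597. arXiv:1412.7499.

\bibitem{DPD}
G.~Da~Prato and A.~Debussche.
Two-dimensional Navier--Stokes equations driven by a space-time white noise.
\emph{J. Funct. Anal.} 196 (2002), 180--210.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{DS}
J.-D. Deuschel and D.~W. Stroock.
\emph{Large Deviations}. Academic Press, 1989.

\bibitem{HairerWeber}
M.~Hairer and H.~Weber.
Large deviations for white-noise driven, nonlinear stochastic PDEs in two and
three dimensions.
\emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 55--92.

\bibitem{Heydecker}
D.~Heydecker.
Low-temperature large deviations for the two-dimensional Wick-ordered cubic wave
equation. Preprint, 2026. arXiv:2609.08829.

\bibitem{KOV}
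C.~Kipnis, S.~Olla and S.~R.~S. Varadhan.
Hydrodynamics and large deviation for simple exclusion processes.
\emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem{Molinet}
L.~Molinet.
On ill-posedness for the one-dimensional periodic cubic Schr\"odinger equation.
\emph{Math. Res. Lett.} 16 (2009), 111--120. arXiv:0806.4538.

\bibitem{OOT}
T.~Oh, M.~Okamoto and N.~Tzvetkov.
Uniqueness and non-uniqueness of the Gaussian free field evolution under the
two-dimensional Wick ordered cubic wave equation.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2206.00728.

\bibitem{OhThomann}
T.~Oh and L.~Thomann.
Invariant Gibbs measures for the 2-$d$ defocusing nonlinear wave equations.
\emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020), 1--26. arXiv:1703.10452.

\bibitem{Simon}
B.~Simon.
\emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}.
Princeton University Press, 1974.

\end{thebibliography}

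\end{document}
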